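# A short proof that supersolvable arrangements are recursively orderable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delucchi and Settepanella proved that every real supersolvable hyperplane arrangement is recursively orderable. We give a short, self-contained proof. The flag is given by one explicit formula, and the ordering is verified by counting three sign changes of a linear form. In an independent last section we revisit their statement on polar vector fields. We show that it needs a correction, and we prove a corrected version.

## 1. Introduction

An essential central arrangement $\mathcal A$ in $\mathbb R^d$ is *supersolvable* if it has a filtration
$$\varnothing=\mathcal A_0\subset\mathcal A_1\subset\dots\subset\mathcal A_d=\mathcal A,\qquad \operatorname{rank}\mathcal A_i=i,$$
such that the intersection of any two distinct hyperplanes of $\mathcal A_i$ lies in a hyperplane of $\mathcal A_{i-1}$. The condition is the same for $\mathcal A$ and for its complexification.

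We prove the following theorem of Delucchi and Settepanella [DS, Theorem II.3.4]. The terms are defined in Section 2.

**Theorem 1.** *Every real supersolvable arrangement is recursively orderable: it has a general flag whose recursive ordering $\sqsubset$ is special.*

*Moreover, the flag can be chosen with the following property. Let $X$ be a flat of $\mathcal A_{i-1}$, and let $Y$ be a flat of $\mathcal A_i$ but not of $\mathcal A_{i-1}$. If both have rank $k$ and lie in a common flat of rank $k-1$, then $X\sqsubset Y$.*

**Previous work.** Salvetti and Settepanella [SS] treated the braid arrangement. The only general proof we know is that of [DS]; Settepanella and Torielli [ST] quote the theorem and reuse its construction. That proof builds the flag by repeatedly tilting and translating subspaces. It then uses a double induction, on the rank of the arrangement and on the dimension of the section, and excludes obstructions by analysing configurations of auxiliary lines and planes.

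**What is new.** We keep one idea from [DS]: on each line, the vertices coming from $\mathcal A_{i-1}$ should precede the new ones. Both steps of the proof are replaced.

- The flag is written down at once by polynomial interpolation (Lemma 3).
- A single induction with a parity argument shows that *every* flag with this property works (Proposition 4).

The whole proof is in Sections 2 and 3, and it uses no result of [DS] or [SS].

Section 4 concerns the first part of [DS] and is not needed for Theorem 1. There we give a direct proof that the polar pairing does not depend on the chosen special orderings. We show that this pairing need not be a matching, contrary to [DS, Proposition 1], and we construct an acyclic matching with the predicted critical cells.

## 2. Definitions

Let $\mathcal A$ be a finite essential affine arrangement in $\mathbb R^d$. A *flat* is a nonempty intersection of its hyperplanes, and the *rank* of a flat is its codimension. A *parent* of a flat $X$ is a flat of rank one less that contains $X$. Two distinct flats with a common parent are *siblings*.

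**General flags.** Affine coordinates $t_1,\dots,t_d$ determine a flag
$$V_k=\{t_{k+1}=\dots=t_d=0\},\qquad 0\le k\le d.$$
We call it *general* if every flat $X$ of rank $k$ meets $V_k$ in exactly one point $p_X$ and, for $k\ge1$, the *height* $h(X)=t_k(p_X)$ is positive.

Thus the $V_k$ are in general position, and all vertices of $\mathcal A\cap V_k$ lie on one side of $V_{k-1}$, as is required to start a sweep. In particular $V_{k-1}$ misses the bounded chambers of $\mathcal A\cap V_k$, so the flag is general in the sense of [DS].

Flats of rank greater than $k$ miss $V_k$. Hence a hyperplane of $\mathcal A$ through $p_X$ contains $X$, and we may identify the vertices of $\mathcal A\cap V_k$ with the flats of rank $k$.

The lines of $\mathcal A\cap V_k$ are the sets $Z\cap V_k$ with $Z$ of rank $k-1$. Such a line crosses $V_{k-1}$ at $p_Z$. It then passes, in order of height, through the points $p_X$ for which $Z$ is a parent of $X$. So if $X=Z\cap H$ and $Y$ are siblings with parent $Z$, where $H\in\mathcal A$, then
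$$h(X)<h(Y)\iff H\text{ separates }p_Z\text{ from }p_Y. \tag{1}$$

**The recursive ordering** [DS, Definition II.1.1]. Flats of smaller rank come first. Two flats of rank $k$ are compared by their *first parents*, in the ordering already defined in rank $k-1$. If they have the same first parent $Z$, they are ordered along the line $Z\cap V_k$ starting from $p_Z$, that is, by height.

**Special orderings** [DS, Definition I.2.1]. An ordering of the vertices of $\mathcal A\cap V_k$ is *special* if a pseudohyperplane $S$, initially $V_{k-1}$, can be flipped across them in that order. An ordering of all flats is special if it is special in each rank.

Flipping is the operation of Fukuda and Tamura; see [BLSWZ, §7.3]. It pushes $S$ across a vertex $w$ and across no other vertex, and it applies when $w$ is *near* $S$. Nearness means that all vertices of the arrangement formed by $S$ and the hyperplanes through $w$ lie in one chamber of the remaining hyperplanes.

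The following reformulation is implicit in [DS].

**Lemma 2.** *An ordering of the flats of rank $k$ is special if and only if it orders every pair of siblings by increasing height.*

*Proof.* Initially $S$ crosses each line once, above the flipped vertices of that line and below the others. Suppose this holds at some stage, and let $w$ be an unflipped vertex.

The vertices in the definition of nearness are $w$ and the points where $S$ crosses the lines through $w$. Such a crossing point lies in the same chamber as $w$ exactly when no vertex lies between it and $w$. So $w$ can be flipped exactly when it is the lowest unflipped vertex on every line through it.

The flip moves these crossing points just past $w$, and so preserves the initial property. The lemma follows by induction on the number of flips. ∎

## 3. Proof of Theorem 1

### Levels

Let $\mathcal A$ be supersolvable. Say that the hyperplanes of $\mathcal A_i\setminus\mathcal A_{i-1}$ have *level* $i$. We first recall the standard triangular form of their equations.

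Choose linear coordinates so that $x_1,\dots,x_i$ span the same space as the defining forms of $\mathcal A_i$. The form of a hyperplane $H$ of level $i$ involves $x_i$. Otherwise, choose $H'\in\mathcal A_i$ whose form does. Then $H$ is the only hyperplane containing $H\cap H'$ whose form omits $x_i$, so supersolvability gives $H\in\mathcal A_{i-1}$, a contradiction. We may therefore define $H$ by
$$\alpha_H=x_i+\sum_{j<i}c_{H,j}\,x_j .$$
If $H\ne K$ both have level $i$, supersolvability says that $\alpha_H-\alpha_K$ defines a hyperplane of $\mathcal A_{i-1}$.

For a flat $X$, let $I(X)$ be the set of levels of the hyperplanes containing it. Put $\operatorname{lev}X=\max I(X)$, with $\operatorname{lev}\mathbb R^d=0$. By the triangular form, the flats of $\mathcal A_i$ are exactly those of level at most $i$.

If $X$ has level $i>0$, let $\bar X$ be the intersection of the hyperplanes of $\mathcal A_{i-1}$ that contain $X$. Fix $H\supseteq X$ of level $i$. For any other $K\supseteq X$ of level $i$, the form $\alpha_H-\alpha_K$ vanishes on $\bar X$. Hence $X=\bar X\cap H$, and $\bar X$ is a parent of $X$. This gives two facts.

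**(A)** A flat $X$ has rank $|I(X)|$, and it is the intersection of one hyperplane of each level in $I(X)$.

**(B)** If $Z\ne\bar X$ is a parent of $X$, then $\operatorname{lev}Z=\operatorname{lev}X$, and $\bar Z$ is a parent of $\bar X$.

Fact (A) follows by induction, since $I(\bar X)=I(X)\setminus\{i\}$. For (B), a parent of smaller level than $X$ contains $\bar X$, and so equals it. Thus $Z$ has the same level as $X$, and $\bar Z\supseteq\bar X$ by definition.

### The flag

**Lemma 3.** *There is a general flag such that, for all siblings $X,Y$,*
$$\operatorname{lev}X<\operatorname{lev}Y\ \Longrightarrow\ h(X)<h(Y). \tag{2}$$

*Proof.* Put $f_t(s)=1+t_1s+\dots+t_ds^d$. For small $\varepsilon>0$, define coordinates $t$ by
$$\boxed{\,x_i=\varepsilon^{-i}f_t(-1/i)\qquad(1\le i\le d).\,}$$
By interpolation, this is an invertible affine change of coordinates. The subspace $V_k$ is given by $\deg f_t\le k$, and a hyperplane $H$ of level $i$ has the equation
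$$f_t(-1/i)+\sum_{j<i}\varepsilon^{\,i-j}c_{H,j}\,f_t(-1/j)=0.$$

Let $X$ have rank $k\geq 1$. By (A), $X\cap V_k$ is given by $k$ such equations in $t_1,\dots,t_k$, one for each $i\in I(X)$. At $\varepsilon=0$ this square system has the unique solution
$$f_t(s)=\prod_{i\in I(X)}(1+is).$$
So it has a unique solution $p_X$ for all small $\varepsilon$, and
$$h(X)\longrightarrow\prod_{i\in I(X)}i>0\qquad(\varepsilon\to0).$$
There are finitely many flats, so the flag is general for small $\varepsilon$.

Now let $X,Y$ have a common parent $Z$. By (A), $I(X)=I(Z)\sqcup\{a\}$ and $I(Y)=I(Z)\sqcup\{b\}$ for some $a,b$. If $\operatorname{lev}X<\operatorname{lev}Y$, then $a<b$, and $h(X)/h(Y)\to a/b<1$. ∎

### The ordering

**Proposition 4.** *For every general flag satisfying (2), the following hold in each rank $k\ge1$.*

*(a) The first parent of each flat $X$ is $\bar X$.*

*(b) The recursive ordering orders siblings by increasing height.*

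*Proof.* We first note a consequence of (2).

**(C)** If $W$ has level $i>0$ and $H\in\mathcal A_{i-1}$ does not contain $\bar W$, then $H$ separates $p_{\bar W}$ from $p_W$.

Indeed, since $\mathcal A$ is central, $\bar W\cap H$ is a flat with parent $\bar W$. Its level is less than $i$, so (2) and (1) apply.

We now use induction on $k$. Both assertions are immediate for $k=1$, so let $k\ge2$.

(a) Let $Z\ne\bar X$ be a parent of $X$. By (B), $\bar X$ and $Z$ are siblings with $\operatorname{lev}\bar X<\operatorname{lev}Z$. By (2) and by (b) in rank $k-1$, we get $\bar X\sqsubset Z$.

(b) Let $X\sqsubset Y$ have a common parent $Z$. We must show that $h(X)<h(Y)$. By (a),
$$\bar X\sqsubseteq\bar Y\sqsubseteq Z.$$
If $\bar X=\bar Y$, the claim holds by the definition of $\sqsubset$. If $\bar X\ne\bar Y=Z$, then (B) gives $\operatorname{lev}X=\operatorname{lev}Z<\operatorname{lev}Y$, and (2) applies.

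Otherwise $\bar X\sqsubset\bar Y\sqsubset Z$. By (B), the flats $X,Y,Z$ have the same level $i$, and $\bar X,\bar Y$ are siblings with parent $\bar Z$. Write $\bar X=\bar Z\cap H$ with $H\in\mathcal A_{i-1}$. Then $H$ contains neither $\bar Z$ nor $\bar Y$. By the definition of $\bar Z$, it does not contain $Z$ either, so $X=Z\cap H$.

The form $\alpha_H$ changes sign at each step of the sequence
$$p_Z,\quad p_{\bar Z},\quad p_{\bar Y},\quad p_Y.$$
For the first and last steps this is (C). For the middle step it is (1), because $h(\bar X)<h(\bar Y)$ by induction. After three sign changes, $p_Z$ and $p_Y$ are on opposite sides of $H$. By (1), $h(X)<h(Y)$. ∎

*Proof of Theorem 1.* Take the flag of Lemma 3. Its recursive ordering is special by Proposition 4(b) and Lemma 2. In the second assertion, $X$ and $Y$ are siblings with $\operatorname{lev}X<\operatorname{lev}Y$. So $X\sqsubset Y$ by (2) and Proposition 4(b). ∎

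**Remarks.**

1. By Lemma 2, the two assertions of Theorem 1 together imply (2). So (2) characterizes the flags for which the theorem holds.

2. The second assertion is printed in [DS] with "the same $k+1$-codimensional face". Their Corollary II.3.3 indicates that $k-1$ is meant. The other possible reading is that $X$ and $Y$ both contain a flat $W$ of rank $k+1$, and the conclusion holds then too. Indeed, $W=X\cap Y$ has level $i$, so $X=\bar W$ by (B), and Proposition 4(a) gives $X\sqsubset Y$.

## 4. Polar vector fields

In this section $\mathcal A$ is any finite essential affine arrangement with a general flag as in Section 2. Faces are closed. We write $|F|$ for the affine span of a face $F$, and $\mathcal A_F$ for the set of hyperplanes containing it. Let $\mathcal P^k$ be the set of faces of codimension $k$ that meet $V_k$, and put $\mathcal P=\bigcup_k\mathcal P^k$. The map $F\mapsto|F|$ identifies $\mathcal P$ with the set of flats.

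The Salvetti complex [S] is a regular CW complex homotopy equivalent to the complexified complement of $\mathcal A$. It has a cell $[C,F]$ of dimension $\operatorname{codim}F$ for each chamber $C$ and each face $F\subseteq C$. We have $[D,G]\le[C,F]$ when $F\subseteq G$ and no hyperplane of $\mathcal A_G$ separates $C$ from $D$.

Fix a special ordering in each rank. The *combinatorial polar ordering* [DS, Definition I.3.1] orders the faces of codimension $k$ as follows, by descending induction on $k$.

- The faces in $\mathcal P^k$ come first, in the special ordering.
- The other faces $F$ are compared by their first facets $F'$.
- Ties are broken by the special ordering of the flats $|F|$.

In [SS, Theorem 5], ties are broken by the reverse ordering. We allow either rule.

The *polar pairing* $\Phi$ [DS, Definition I.4.1] pairs $[C,F]$ with $[C,F']$ whenever $F\notin\mathcal P$ and no face $G$ of $C$ has $G'=F$. Part I of [DS] shows that $\Phi$ is independent of the special orderings. Using [SS, Theorem 6], it concludes in Proposition 1 that $\Phi$ is an acyclic matching with the minimum number of critical cells.

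### Independence of the orderings

**Proposition 5.** *For either tie rule, the facet $F'$ of a face $F\notin\mathcal P$ depends only on the flag. Hence so does $\Phi$.*

*Proof.* Let $Q\subseteq V_j$ be a pointed polyhedron whose vertices are vertices of $\mathcal A\cap V_j$ and whose edges lie on its lines. The function $t_j$ is nonconstant on each edge. If $t_j$ is bounded below on $Q$, every vertex but the lowest has a lower neighbour. By Lemma 2, the lowest vertex is therefore first in every special ordering. Similarly, the highest vertex of a bounded $Q$ is last.

Let $c=\operatorname{codim}F$, and let $k>c$ be least with $F\cap V_k\ne\varnothing$. For $c<j\le k$, let $E_j$ be the first face of $F$ of codimension $j$. Let $T_j$ be the intersection of $V_j$ with the tangent cone of $F$ along $E_j$. We show by descending induction that $E_j$ depends only on the flag, and that the apex of $T_j$ is its unique lowest or highest point.

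For $j=k$ this holds because $E_k$ corresponds to the lowest vertex of $F\cap V_k$.

Assume it for some $j>c+1$. No face of $F$ of codimension $j-1$ lies in $\mathcal P$. So $E_{j-1}$ is selected by the tie rule among those faces $G$ of $F$ that have $E_j$ as a facet. The points $p_{|G|}$ are the vertices of the polytope $Q$ in which $T_j$, or its reflection in its apex, meets $V_{j-1}$.

The tie rule therefore selects the lowest vertex of $Q$, or the highest for the reversed rule. The cone $T_{j-1}$ is the tangent cone of $Q$ at that vertex, or its reflection. This completes the induction, and $F'=E_{c+1}$. ∎

### The polar pairing need not be a matching

**Example 6.** Take the four planes $y=\pm x$ and $y=z\pm2x$ in $\mathbb R^3$. Use the flag with coordinates
$$(t_1,t_2,t_3)=(x+3,\ 2-y,\ 1-z)$$
for the tie rule of [DS]. For the reversed rule, take $t_2=2+y$ instead. In the coordinates $(x,y)$, the vertices in $V_2=\{z=1\}$ are $(0,0)$, $(0,1)$, $(\pm1,-1)$ and $(\pm\frac13,\frac13)$. The vertices in $V_1$ have $|x|\le2$. So both flags are general.

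The chamber $C=\{y\ge|x|,\ y\ge z+2|x|\}$ has four rays $R,E,E_+,E_-$, with directions
$$R:(0,1,1),\qquad E:(0,0,-1),\qquad E_\pm:(\pm1,1,-1).$$
Let $G_\pm$ be the facet spanned by $E$ and $E_\pm$. These two facets miss $V_2$. The other two facets contain $R\in\mathcal P^2$, so they precede $G_\pm$. Hence $C'\ne G_\pm$.

The rays $E,E_\pm$ are not in $\mathcal P$, and each has the origin as its only facet. So the tie rule orders them. Their spans meet $V_2$ at $(0,0)$ and $(\mp1,-1)$, which lie on the line $y=\pm x$. By Lemma 2 and our choice of $t_2$, the ray $E$ precedes both $E_+$ and $E_-$.

Thus $G_+'=G_-'=E$, and $\Phi$ pairs both $[C,G_+]$ and $[C,G_-]$ with $[C,E]$. So [DS, Proposition 1] fails as stated, with either tie rule.

### A corrected statement

The example does not affect the minimality of the complement, which is due to Dimca–Papadima [DP] and Randell [R]. The list of critical cells predicted in [SS, DS] also survives; in geometric terms it is the list below. Our proof uses the decomposition by chambers of Delucchi [D] and Lofano–Paolini [LP], who already obtain minimal matchings in this way.

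**Theorem 7.** *The Salvetti complex has an acyclic matching whose critical $k$-cells are the cells $[C,F]$ such that $F\in\mathcal P^k$ and $p_{|F|}$ is the highest point of $C\cap V_k$. Their number is the $k$-th Betti number of the complexified complement.*

For $k=0$ the height condition is vacuous. We use the patchwork theorem [K, Theorem 11.10]: acyclic matchings on the fibres of an order-preserving map combine to an acyclic matching. We also need a standard collapsing argument.

**Lemma 8.** *The faces of a finite affine arrangement have an acyclic matching that leaves only a prescribed chamber unmatched.*

*Proof.* In the space of affine functions, consider the pointed polyhedron
$$\sum_H[-\alpha_H,\alpha_H]+\mathbb R_{\le0}\cdot1,$$
where $\alpha_H$ defines $H$. Its nonempty bounded faces are those that maximize evaluation at some point $x$. Such a face records exactly the signs of the numbers $\alpha_H(x)$. So these faces correspond to the faces of the arrangement, with inclusion reversed.

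It therefore suffices to match acyclically all nonempty bounded faces of a pointed polyhedron $Q$, except a prescribed vertex $v$. We use induction on $\dim Q$.

Choose a linear function $\varphi$ with distinct values on the vertices and with $v$ as its unique minimizer on $Q$. Any face on which $\varphi$ is bounded above is then bounded. Group the bounded faces by their $\varphi$-highest vertex $w$. The group of $v$ is $\{v\}$.

For $w\ne v$, slice the tangent cone at $w$ by the hyperplane $\varphi=\varphi(w)-1$. The slice is a nonempty pointed polyhedron of smaller dimension. Its bounded faces correspond to the members of the group other than $w$. By induction these can be matched, except for one edge, which we match with $w$. This creates no cycle, since that edge has no other proper face in the group. Now apply the patchwork theorem. ∎

*Proof of Theorem 7.* Encode $[C,F]$ as $(F,K)$, where $K$ is the chamber of $\mathcal A_F$ opposite to the one containing $C$. Then $(G,L)\le(F,K)$ exactly when $F\subseteq G$ and $K\subseteq L$.

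Compare points by $\nu=(|t_d|,\dots,|t_1|)$, lexicographically. Each component of $\nu$ is convex, so a local minimum on a convex set is global.

We claim that on any chamber $K$ of a subarrangement, $\nu$ has a unique minimizer $m(K)$, equal to $p_X$ for a flat $X$ of that subarrangement. Take the least $k$ with $K\cap V_k\neq\varnothing$. The case $k=0$ is clear. For $k>0$, the function $t_k$ has constant nonzero sign on $K\cap V_k$, so $|t_k|$ is minimized on a face of this polyhedron. The affine span of that face has the form $X\cap V_k$ and misses $V_{k-1}$. So $X$ has rank $k$, and the face is $p_X$.

For a chamber $D$ of $\mathcal A$ with $m(D)=p_X$, put
$$N(D)=\{(F,K):F\subseteq X,\ K\supseteq D\}.$$
As a poset, $N(D)$ is the face poset of the arrangement induced on $X$.

These sets partition the cells. Indeed, given $(F,K)$, write $m(K)=p_X$, so that $F\subseteq X$. Every hyperplane through $p_X$ belongs to $\mathcal A_F$. So near $p_X$ the set $K$ coincides with a single chamber $D$ of $\mathcal A$. Then $m(D)=p_X$ and $(F,K)\in N(D)$. Conversely, if $(F,K)\in N(D)$, then $K$ and $D$ coincide near $m(D)$. So $m(K)=m(D)$, and $D$ is the chamber just found.

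Passing to a boundary cell weakly enlarges $K$. This either decreases $\nu(m(K))$, or leaves both $m(K)$ and $D$ unchanged. Order the chambers by $\nu(m(D))$, breaking ties arbitrarily. The sets $N(D)$ are then the fibres of an order-preserving map.

By Lemma 8, match all of $N(D)$ except the cell $(F,K)$ with $p_X\in F$. The union of these matchings is acyclic. Its critical cells are those with $F\in\mathcal P^k$ for some $k$ and $m(K)=p_{|F|}$. The last condition says that $p_{|F|}$ is the lowest point of $K\cap V_k$, or equivalently the highest point of $C\cap V_k$.

There is one critical cell for each chamber. By the theorems of Zaslavsky and Orlik–Solomon, the number of chambers equals the sum of the Betti numbers of the complexified complement [OT, Theorems 2.68 and 5.93]. The number of critical $k$-cells is at least the $k$-th Betti number [F], so equality holds for every $k$. ∎
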